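# Limit Distributions and Non-Equivalence of Estimators in Mis-Specified Fractional Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the joint limit distribution of five estimators of a fractional model whose short run dynamics are mis-specified: frequency domain maximum likelihood, Whittle, exact Whittle, time domain maximum likelihood and conditional sum of squares. No moments beyond the second are required, and the mean may be known or estimated. Let $d^*$ be the true memory parameter minus its pseudo-true value. The estimators are asymptotically equivalent when $d^*\le 1/4$. When $d^*>1/4$ they are not, apart from one exceptional configuration, contrary to a theorem of Martin, Nadarajah and Poskitt (2020). We identify their separate non-Gaussian limits, find the exact order of their differences for every $d^*>0$, and show that three of them are strictly ordered. For three of the estimators the theory is extended to non-stationary processes.

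*Keywords*: Long memory, pseudo-true parameter, non-central limit theorem, Toeplitz matrix, trace norm.

*MSC2020 subject classifications*: Primary 62M10, 62M15; Secondary 60F05
*JEL classifications*: C18, C22, C52

## 1 Introduction

Let $\{y_t\}$ be a linear process whose spectral density behaves like $|\lambda|^{-2d_0}$ near the origin, with $|d_0|<1/2$. If a fractional model with the wrong short run dynamics is fitted to it, the estimated memory parameter converges to a pseudo-true value $d_1$, and its sampling behaviour is governed by $d^*=d_0-d_1<1/2$. Following work of Yajima (1992) on incorrect ARMA models, Chen and Deo (2006) studied the frequency domain maximum likelihood (FML) estimator for Gaussian long memory processes. They found three regimes, $d^*>1/4$, $d^*=1/4$ and $d^*<1/4$, the first with a non-Gaussian limit.

Martin, Nadarajah and Poskitt (2020), henceforth MNP, state in their Theorem 3 that the same limits hold for the Whittle, time domain maximum likelihood (TML) and conditional sum of squares (CSS) estimators. (We follow the numbering of their arXiv version of September 2018.) They assume a known mean and more than four moments. They study the exact Whittle estimator only numerically, and they leave estimated means and non-stationarity as open problems. Equivalence of this kind is familiar for correctly specified models (Fox and Taqqu, 1986; Dahlhaus, 1989; Hualde and Robinson, 2011; Takabatake, Yu and Zhang, 2025) and for mis-specified short memory models (Dahlhaus and Wefelmeyer, 1996; Subba Rao and Yang, 2021).

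Our first contribution is the limit distribution of all five estimators in all three regimes, with the mean known or estimated. The innovations need only satisfy the martingale condition that Hannan (1973) used for correctly specified short memory models, with uniformly integrable squares.

Secondly, we determine exactly when the estimators are equivalent. For every $d^*>0$ their differences have a limit distribution on the scale $n^{2d^*-1}\log n$. This is negligible if $d^*\le1/4$, but it is the order of the estimation error if $d^*>1/4$. The common limit stated by MNP for the latter regime does not exist, at any value of $(d_0,d_1)$.

Thirdly, when $d^*>0$ and $d_1\ne0$ we show that the TML, CSS and exact Whittle estimates of $d$ lie in increasing order with probability tending to one. When $d^*>1/4$ their limiting variances are strictly ordered in the same way.

Finally, we extend the limit theory to every real $d_0$ for CSS, and to $1/2<d_0<1$ for FML and Whittle.

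The proofs rest on a trace norm version of Bartlett's approximation that covers all five criteria at once; for sharp moment bounds at the Fourier frequencies see Giraitis and Koul (2013). We use a projection identity of Kerzman and Stein (1978), and a logarithmic commutator bound of the kind familiar from time and frequency limiting (Landau and Widom, 1980). Non-central limits for Gaussian Toeplitz forms, such as the exact Whittle criterion, were studied by Terrin and Taqqu (1990). The TML and CSS criteria are not Toeplitz forms.

Section 2 defines the estimators. Section 3 gives their limit distributions, Section 4 compares them, and Section 5 treats non-stationary processes. Section 6 lists what remains open. All proofs are in Appendix A.

## 2 Estimation Under Mis-specification

Write $dm=d\lambda/2\pi$ on $(-\pi,\pi]$ and $\rho(\lambda)=|1-e^{\mathrm i\lambda}|$. The true process is

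$$y_t=\mu_0+\sum_{j\ge0}b_{0j}\varepsilon_{t-j},\qquad b_0(z)=\sum_{j\ge0} b_{0j}z^j=(1-z)^{-d_0}c_0(z),\qquad |d_0|<\tfrac12, \tag{1}$$

where $c_0$ is an outer (minimum phase) function with $c_0(0)=1$. Put $g_0(\lambda)=|c_0(e^{\mathrm i\lambda})|^2$ and $f_0=g_0\rho^{-2d_0}$. The fitted spectral density is proportional to

$$f_\eta(\lambda)=g_1(\beta,\lambda)\rho(\lambda)^{-2d},\qquad \eta=(d,\beta^\top)^\top\in\mathbb E=\mathbb D\times\mathbb B,$$

where $\mathbb D\subset(-1/2,1/2)$ is a compact interval and $\mathbb B$ is compact. Set $Q(\eta)=\int f_0/f_\eta\,dm$, which is finite exactly when $d>d_0-1/2$.

Let $\mathcal G$ be the space of real, even, continuous periodic functions $v$ with $\int v\,dm=0$ that are locally Lipschitz away from zero and have finite norm $\sup|v|+\operatorname{ess\,sup}|\lambda v'(\lambda)|$. We assume the following.

**(A1)** $\mathrm E[\varepsilon_t\mid\mathbb F_{t-1}]=0$ and $\mathrm E[\varepsilon_t^2\mid\mathbb F_{t-1}]=\sigma_0^2>0$, where $\mathbb F_t$ is generated by $\varepsilon_s$, $s\le t$. The variables $\varepsilon_t^2$ are uniformly integrable.

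**(A2)** $\log g_0\in\mathcal G$. The function $\log g_1$ is jointly continuous, and $\{\log g_1(\beta,\cdot):\beta\in\mathbb B\}$ is bounded in $\mathcal G$.

**(A3)** $Q$ has a unique minimiser $\eta_1=(d_1,\beta_1^\top)^\top$ on $\mathbb E$. It is an interior point, $Q(\eta_1)<\infty$, and $H=\nabla^2Q(\eta_1)$ is positive definite.

**(A4)** Near $\beta_1$, the $\beta$-derivatives of $\log g_1$ up to order three are jointly continuous, and those of order one are bounded in $\mathcal G$.

Uniform integrability is automatic for strictly stationary innovations. The smoothness conditions follow from those of MNP, given continuity at $\lambda=0$, which their limit requires since it involves $g_0(0)$ and $g_1(\beta,0)$. They hold for ARFIMA models.

Let $\hat\mu$ be $\mu_0$ (known mean) or the sample mean (estimated mean). Put $\mathbf Y=(y_t-\hat\mu)_{t=1}^n$ and $Y(\lambda)=\sum_{t=1}^n(y_t-\hat\mu)e^{\mathrm it\lambda}$. After the innovation variance is concentrated out, each estimator $\hat\eta^{(i)}$ minimises over $\mathbb E$ a criterion

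$$L_n^{(i)}(\eta)=\log Q_n^{(i)}(\eta)+\ell_n^{(i)}(\eta).$$

### 2.1 Frequency domain estimators

Let $m_n$ put mass $1/n$ at each of the points $\pm2\pi j/n$, $1\le j\le\lfloor n/2\rfloor$. The FML ($i=1$), Whittle ($i=2$) and exact Whittle ($i=5$) estimators use

$$Q_n^{(1)}=Q_n^{(2)}=\frac1n\int\frac{|Y|^2}{f_\eta}\,dm_n,\qquad Q_n^{(5)}=\frac1n\int\frac{|Y|^2}{f_\eta}\,dm,$$

with $\ell_n^{(1)}=\ell_n^{(5)}=0$ and $\ell_n^{(2)}=\int\log f_\eta\,dm_n$.

### 2.2 Time domain estimators

Let $\Sigma_\eta$ be the $n\times n$ matrix with entries $\int f_\eta e^{\mathrm i(t-s)\lambda}dm$. Let $\tau(z)=\sum\tau_jz^j$ be the outer function with $\tau_0=1$ and $|\tau|^2=1/f_\eta$ on the circle. The TML ($i=3$) and CSS ($i=4$) estimators use

$$Q_n^{(3)}=\frac1n\mathbf Y^\top\Sigma_\eta^{-1}\mathbf Y,\qquad Q_n^{(4)}=\frac1n\sum_{t=1}^n\Big(\sum_{j=0}^{t-1}\tau_j(y_{t-j}-\hat\mu)\Big)^2,$$

with $\ell_n^{(3)}=n^{-1}\log\det\Sigma_\eta$ and $\ell_n^{(4)}=0$.

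### 2.3 Convergence

MNP state almost sure convergence to $\eta_1$ for $i\le4$ with a known mean. Convergence in probability is all that we need.

**Theorem 1** *Under (A1)–(A3), $\hat\eta^{(i)}\to\eta_1$ in probability for $i=1,\dots,5$, with the mean known or estimated.*

## 3 Asymptotic Distributions

Set

$$h=\frac{f_0}{f_{\eta_1}},\qquad u=\nabla\log f_{\eta_1},\qquad \kappa=\frac{g_0(0)}{g_1(\beta_1,0)},\qquad \mathbf a=H^{-1}(1,0,\dots,0)^\top .$$

The first component of $u$ is $u_d=-2\log\rho$, and the first-order condition for $\eta_1$ is $\int uh\,dm=0$.

We now define the limit variables, for $d^*>0$. Let $B$ be fractional Brownian motion with Hurst index $d_0+1/2$, scaled so that its derivative has spectral density $|x|^{-2d_0}/2\pi$. Put

$$\xi(x)=\int_0^1e^{\mathrm itx}\,dB(t),$$

with $B(t)-tB(1)$ in place of $B(t)$ when the mean is estimated. Let $\mathcal H=L^2(\mathbb R,dx/2\pi)$ and $\hat\varphi(x)=\int\varphi(t)e^{\mathrm itx}dt$. Let $\mathcal V$ be the set of all $\hat\varphi$ with $\varphi\in C^1[0,1]$, extended by zero. Denote by $P_\infty$ and $\Pi_\infty$ the orthogonal projections of $\mathcal H$ onto the closures of $\mathcal V$ and $|x|^{-d_1}\mathcal V$. Define

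$$Z^{(1)}=Z^{(2)}=Z^{(5)}=|x|^{d_1}\xi,\qquad Z^{(3)}=\Pi_\infty\big(|x|^{d_1}\xi\big),\qquad Z^{(4)}=P_\infty\big((-\mathrm ix)^{d_1}\xi\big).$$

The projections are applied after truncation to $[-N,N]$, and then $N\to\infty$. The limits exist in mean square on bounded intervals.

Let $\nu_\infty$ be counting measure on $2\pi\mathbb Z\setminus\{0\}$ for $i=1,2$, and $dx/2\pi$ otherwise. Put

$$W_K^{(i)}=\int_{[-K,K]}|Z^{(i)}|^2\,d\nu_\infty,\qquad c_K=\frac{K^{1-2d^*}}{\pi(1-2d^*)} .$$

We shall prove that the following limits exist in $L^1$ as $K\to\infty$:

$$\mathcal R^{(i)}=\lim\big(W_K^{(i)}-c_K\big)\quad\text{if } d^*>\tfrac14,\qquad \mathcal R^{(i,j)}=\lim\big(W_K^{(i)}-W_K^{(j)}\big)\quad\text{if } d^*>0 .$$

Their laws depend only on $(d_0,d_1)$ and on the treatment of the mean.

**Theorem 2** *Assume (A1)–(A4). The following hold for $i=1,\dots,5$, with the mean known or estimated.*

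*Case 1: If $d^*>1/4$, then, jointly over the estimators and the two treatments of the mean,*

$$\frac{n^{1-2d^*}}{\log n}\big(\hat\eta^{(i)}-\eta_1\big)\xrightarrow{D}2\kappa\,\mathcal R^{(i)}\,\mathbf a .$$

*The variable $\mathcal R^{(i)}-\mathrm E\mathcal R^{(i)}$ is a non-zero element of the second Wiener chaos.*

*Case 2: If $d^*=1/4$, then*

$$\Big(\frac n{\log^3n}\Big)^{1/2}\big(\hat\eta^{(i)}-\eta_1\big)\xrightarrow{D}N\Big(0,\ \frac{8\kappa^2}{3\pi}\,\mathbf a\mathbf a^\top\Big).$$

*Case 3: If $d^*<1/4$, then*

$$\sqrt n\big(\hat\eta^{(i)}-\eta_1\big)\xrightarrow{D}N\Big(0,\ 2H^{-1}\Big[\int h^2uu^\top dm\Big]H^{-1}\Big).$$

For FML with Gaussian long memory data, these three forms of limit are due to Chen and Deo (2006). In Case 1 we use no sample size dependent bias correction, since the asymptotic bias is included in $\mathcal R^{(i)}$.

The limits in Case 1 differ because the score is dominated by frequencies of order $1/n$. At those frequencies it matters how a criterion treats the two ends of the sample.

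## 4 Equivalence and Ordering of the Estimators

**Theorem 3** *Assume (A1)–(A4), and let $i$ and $j$ be any two of the estimators, each with either treatment of the mean. If $d^*>0$, then*

$$\frac{n^{1-2d^*}}{\log n}\big(\hat\eta^{(i)}-\hat\eta^{(j)}\big)\xrightarrow{D}2\kappa\,\mathcal R^{(i,j)}\,\mathbf a .$$

*If $d^*\le0$, then $\hat\eta^{(i)}-\hat\eta^{(j)}=O_p(n^{\epsilon-1})$ for every $\epsilon>0$.*

Thus all the estimators are asymptotically equivalent in Cases 2 and 3. In Case 1 two of them are equivalent if and only if $\mathcal R^{(i,j)}=0$. Clearly $\mathcal R^{(1,2)}=0$, and the next theorem decides the other pairs.

**Theorem 4** *Assume (A1)–(A4) and $d^*>0$. In (i) and (ii) all the estimators treat the mean in the same way.*

*(i) Let $d_1\ne0$. Almost surely $\mathcal R^{(4,3)}>0$, $\mathcal R^{(5,4)}>0$ and $\mathcal R^{(1,j)}\ne0$ for $j=3,4,5$. In particular,*

$$\Pr\big(\hat d^{(3)}<\hat d^{(4)}<\hat d^{(5)}\big)\to1 .$$

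*If $d^*>1/4$, then $\operatorname{Var}\mathcal R^{(3)}<\operatorname{Var}\mathcal R^{(4)}<\operatorname{Var}\mathcal R^{(5)}$.*

*(ii) Let $d_1=0$. Then $\mathcal R^{(i,j)}=0$ for $i,j\in\{3,4,5\}$. With an estimated mean, $\mathcal R^{(5,1)}=0$. With a known mean, $\mathcal R^{(5,1)}=B(1)^2$, and if $d^*>1/4$ then $\operatorname{Var}\mathcal R^{(1)}<\operatorname{Var}\mathcal R^{(5)}$.*

*(iii) For each of $i=3,4,5$, the limit in Theorem 3 that compares the known mean and estimated mean versions is almost surely non-zero.*

The variance inequalities show that no deterministic recentring gives FML, TML and CSS a common limit when the mean is known and $d^*>1/4$. Case 1 of MNP's Theorem 3 is therefore false. Their own Example 1 is a counterexample: fitting fractional noise to an ARFIMA$(0,0.2,1)$ process with moving average coefficient $-0.7$ gives $d^*\approx0.372$ and $d_1\approx-0.172$.

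Their proof asserts that $\Sigma_\eta^{-1}$ is within $O(n^{-1})$ of a circulant in spectral radius. This fails even for a first-order autoregression, where the difference has corner entries of order one. Part (ii) above is an analogue of the effect of demeaning on sample autocovariances found by Hosking (1996).

## 5 Non-Stationary Processes

In this section $\mathbb D$ is any compact interval, and $\{x_t\}$ is a process of the form (1) with mean zero and index $d_x\in(-1/2,1/2)$. We keep the notation $f_0=g_0\rho^{-2d_0}$ and assume (A1)–(A4).

**Theorem 5** *Let $y_t=(1-L)^{-\delta}\{x_t1(t\ge1)\}$, where $L$ is the lag operator and $\delta$ is any real number. Put $d_0=d_x+\delta$ and $\hat\mu=0$. Then Theorems 1 and 2 hold for CSS, with $\mathcal R^{(4)}$ computed for $(d_x,d_1-\delta)$ in place of $(d_0,d_1)$.*

This covers both usual definitions of a non-stationary fractional process: $\delta$ an integer, and $d_x=0$. The second is the setting of Hualde and Robinson (2011) under correct specification.

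**Theorem 6** *Let $y_t=y_0+\sum_{s=1}^tx_s$ with $d_0=d_x+1\in(1/2,1)$. Let $B$ and $\xi$ be as in Section 3 for the index $d_x$ and a known mean. For $i=1,2$, $\hat\eta^{(i)}\to\eta_1$ in probability, and the following hold.*

*(i) If $d_0<3/4$ or $d_1<1/2$, Theorem 2 holds with $Z^{(i)}(x)=|x|^{d_1-1}(\xi(x)-\xi(0))$.*

*(ii) If $d_0\ge3/4$ and $d_1=1/2$, then*

$$\frac{n^{2-2d_0}}{\log^2n}\big(\hat\eta^{(i)}-\eta_1\big)\xrightarrow{D}\frac\kappa\pi B(1)^2\,\mathbf a .$$

*(iii) If $d_0\ge3/4$ and $d_1>1/2$, then*

$$n^{2-2d_0}\big(\hat\eta^{(i)}-\eta_1\big)\xrightarrow{D}g_0(0)B(1)^2H^{-1}\int\frac{u}{\rho^2f_{\eta_1}}\,dm+1(d_0=\tfrac34)\,N,$$

*where $N$ has the normal law of Case 3 and is independent of $B$.*

The threshold $3/4$ is known from Velasco and Robinson (2000) for correctly specified models. Phillips and Shimotsu (2004) found similar chi-squared limits for the local Whittle estimator.

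## 6 Discussion

Under mis-specification the choice among the classical estimators is immaterial to first order when $d^*\le1/4$. Beyond that point it affects both the location and the spread of the limit.

Several questions remain open.

- For $d_1\ne0$ we have shown that the FML limit differs almost surely from each of the TML, CSS and exact Whittle limits. Their three laws are distinct, but we have not excluded a coincidence between one of them and the FML law at special parameter values.
- TML and exact Whittle have been treated only in the stationary range, and the mean has been estimated only by the sample mean.
- Our limits are pointwise in $d^*$. They do not by themselves give inference that is uniformly valid near $d^*=1/4$.

## References

Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

Chen, W. W. and Deo, R. S. (2006). Estimation of mis-specified long memory models. *Journal of Econometrics* **134** 257–281.

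Dahlhaus, R. (1989). Efficient parameter estimation for self-similar processes. *Annals of Statistics* **17** 1749–1766.

Dahlhaus, R. and Wefelmeyer, W. (1996). Asymptotically optimal estimation in misspecified time series models. *Annals of Statistics* **24** 952–974.

Fox, R. and Taqqu, M. S. (1986). Large-sample properties of parameter estimates for strongly dependent stationary Gaussian time series. *Annals of Statistics* **14** 517–532.

Giraitis, L. and Koul, H. L. (2013). On asymptotic distributions of weighted sums of periodograms. *Bernoulli* **19** 2389–2413.

Giraitis, L., Taniguchi, M. and Taqqu, M. S. (2017). Asymptotic normality of quadratic forms of martingale differences. *Statistical Inference for Stochastic Processes* **20** 315–327.

Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hannan, E. J. (1973). The asymptotic theory of linear time-series models. *Journal of Applied Probability* **10** 130–145.

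Hosking, J. R. M. (1996). Asymptotic distributions of the sample mean, autocovariances, and autocorrelations of long-memory time series. *Journal of Econometrics* **73** 261–284.

Hualde, J. and Robinson, P. M. (2011). Gaussian pseudo-maximum likelihood estimation of fractional time series models. *Annals of Statistics* **39** 3152–3181.

Hunt, R., Muckenhoupt, B. and Wheeden, R. (1973). Weighted norm inequalities for the conjugate function and Hilbert transform. *Transactions of the American Mathematical Society* **176** 227–251.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Kerzman, N. and Stein, E. M. (1978). The Cauchy kernel, the Szegö kernel, and the Riemann mapping function. *Mathematische Annalen* **236** 85–93.

Landau, H. J. and Widom, H. (1980). Eigenvalue distribution of time and frequency limiting. *Journal of Mathematical Analysis and Applications* **77** 469–481.

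Martin, G. M., Nadarajah, K. and Poskitt, D. S. (2020). Issues in the estimation of mis-specified models of fractionally integrated processes. *Journal of Econometrics* **215** 559–573. arXiv:1407.1347.

Phillips, P. C. B. and Shimotsu, K. (2004). Local Whittle estimation in nonstationary and unit root cases. *Annals of Statistics* **32** 656–692.

Sarason, D. (1975). Functions of vanishing mean oscillation. *Transactions of the American Mathematical Society* **207** 391–405.

Subba Rao, S. and Yang, J. (2021). Reconciling the Gaussian and Whittle likelihood with an application to estimation in the frequency domain. *Annals of Statistics* **49** 2774–2802.

Takabatake, T., Yu, J. and Zhang, C. (2025). Optimal estimation for general Gaussian processes. arXiv:2509.04987.

Terrin, N. and Taqqu, M. S. (1990). A noncentral limit theorem for quadratic forms of Gaussian stationary sequences. *Journal of Theoretical Probability* **3** 449–475.

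Velasco, C. and Robinson, P. M. (2000). Whittle pseudo-maximum likelihood estimation for nonstationary time series. *Journal of the American Statistical Association* **95** 1229–1243.

Yajima, Y. (1992). Asymptotic properties of estimates in incorrect ARMA models for long-memory time series. In *New Directions in Time Series Analysis, Part II*, 375–382. Springer.

## A Proofs

### A.1 Preliminaries

By scale invariance we take $\sigma_0=1$. The constant $C$ does not depend on $n$ or $K$. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms, and identify a function with multiplication by it. The superscript $(i)$ is dropped where possible. In Sections A.1–A.6, $\mathbb D$ may be any compact interval when $i=1,2,4$.

Let $e_t=e^{\mathrm it\lambda}$, and let $P$ be the orthogonal projection of $L^2(m)$ onto $\mathcal P_n=\operatorname{span}(e_1,\dots,e_n)$. Its kernel is $D_n(\lambda-\omega)$, where $D_n=\sum_{t=1}^ne_t$ and $|D_n|\le C\Lambda_n$ with $\Lambda_n=n/(1+n\rho)$.

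Let $\nu=m_n$ for $i=1,2$, and $\nu=m$ otherwise. Let $S$ denote $P$ regarded as a map into $L^2(\nu)$. Then $\|S\|\le\sqrt2$ and $\|S^*S-P\|_1\le2$, since only the frequencies $0$ and $\pi$ spoil the discrete Parseval identity. For $|a|<1/2$,

$$\int\rho^{-2a}\Lambda_n^2\,d\nu\le Cn^{1+2a},\qquad \|\rho^aP\rho^{-a}\|\le C, \tag{2}$$

uniformly for $a$ in compact sets. The first bound is elementary. The second holds because $P$ is a difference of two modulated Riesz projections, which are bounded on $L^2(\rho^{2a}m)$ (Hunt, Muckenhoupt and Wheeden, 1973).

Let $\chi_K$ be the indicator of $|\lambda|\le K/n$, and $\bar\chi_K=1-\chi_K$. Write $\phi\in\mathcal S(c)$ if $\phi$ is locally absolutely continuous away from zero and, for all $\theta>0$,

$$\sup_{\theta<|\lambda|\le2\theta}|\phi|+\int_{\theta<|\lambda|\le2\theta}|\phi'|\,d\lambda\le C\theta^{-c}.$$

Then $\mathcal S(c)\mathcal S(c')\subset\mathcal S(c+c')$, and $\mathcal S(c)$ increases with $c$. For $\phi$ with Fourier coefficients $\phi_j$, put $\phi_+=\sum_{j\ge1}\phi_je_j$. Thus $c_0=\exp\{(\log g_0)_+\}$ and $\tau=\exp\{-(\log f_\eta)_+\}$.

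**Lemma A.1** *If $v\in\mathcal G$, then $e^{v_+}\in\mathcal S(0)$, with a constant depending only on the norm of $v$. Moreover $v_+(x/n)\to v(0)/2$ in $L^1$ on bounded intervals.*

**Proof.** We have $2v_+=v+\mathrm i\tilde v$, where $\tilde v$ is the conjugate function, so $|e^{v_+}|=e^{v/2}$.

Take a cutoff $\zeta$ that equals one for $\theta/2\le|\lambda|\le4\theta$, vanishes outside $\theta/4\le|\lambda|\le8\theta$, and has $|\zeta'|\le C/\theta$. The derivative of the conjugate of $\zeta v$ has $L^2$ norm at most $\|(\zeta v)'\|_{L^2}\le C\theta^{-1/2}$. On $\theta<|\lambda|\le2\theta$, the conjugate of $(1-\zeta)v$ is an absolutely convergent integral against the cotangent kernel, with derivative at most $C/\theta$. Hence the variation of $\tilde v$ on this set is at most $C$.

The conjugate of a continuous function has vanishing mean oscillation (Sarason, 1975). As $\tilde v$ is odd, it follows that $n\int\chi_K|\tilde v|\,dm\to0$. ∎

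In particular $b_0\in\mathcal S(d_0)$ and $\tau\in\mathcal S(-d)$. Write $[S,\phi]=S\phi-\phi S$.

**Lemma A.2** *Let $|a|<1/2$, $\phi\in\mathcal S(c)$, $\gamma>0$ and $a+c\le\gamma$.*

*(i) For $K\ge1$, $\|\rho^{-a}[S,\phi\bar\chi_K]\|_1\le C(n/K)^\gamma\log 2K$. The constant is proportional to the $\mathcal S(c)$ constant of $\phi$ on $|\lambda|>K/n$.*

*(ii) If also $c,\gamma<1/2$, then $\|\rho^{-a}\phi\chi_1S\|_1+\|\rho^{-a}[S,\phi]\|_1\le Cn^\gamma$.*

**Proof.** Let $I$ be an arc with centre $\lambda_I$, and let $p$ be supported in $I$. Suppose that $|I|\le2/n$, or that $q$ vanishes within distance $|I|$ of $I$. We claim that, with any measures in the two variables, the operator with kernel $p(\lambda)D_n(\lambda-\omega)q(\omega)$ has trace norm at most

$$C\,\|p\|_{L^2}\,\|q\,\Lambda_n(\cdot-\lambda_I)\|_{L^2}. \tag{3}$$

If $|I|\le2/n$, expand

$$D_n(\lambda-\omega)=\sum_{j\ge0}\frac{\{\mathrm in(\lambda-\lambda_I)\}^j}{j!}\sum_{t=1}^n(t/n)^je^{\mathrm it(\lambda_I-\omega)}.$$

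By summation by parts the inner sum is at most $C\Lambda_n(\omega-\lambda_I)$, uniformly in $j$. Otherwise expand

$$D_n(\lambda-\omega)=e^{\mathrm i\lambda}\big(1-e^{\mathrm in\lambda}e^{-\mathrm in\omega}\big)\sum_{j\ge0}\frac{(e^{\mathrm i\lambda}-e^{\mathrm i\lambda_I})^j}{(e^{\mathrm i\omega}-e^{\mathrm i\lambda_I})^{j+1}},$$

where the ratio of successive terms is at most $\pi/6$ in modulus. In both cases, summing the norms of the rank one terms gives (3).

Now let $A$ be an arc in $\theta<|\lambda|\le2\theta$, with $\theta\ge1/n$. Partition it into $O(\log2n\theta)$ arcs $I$, each of length at most $2/n$ or at distance at least $|I|$ from $A^c$. With $l=\max(|I|,1/n)$ we have, for either choice of $\nu$,

$$\nu(I)\le Cl,\qquad \int_{A^c}\rho^{-2a}\Lambda_n(\cdot-\lambda_I)^2\,d\nu\le C\theta^{-2a}/l .$$

For the second bound, integrate separately over $|\omega|<\theta/2$, over $\theta/2\le|\omega|\le4\theta$ and over $|\omega|>4\theta$. Since $[S,1_A]=\sum_I(1_{A^c}S1_I-1_IS1_{A^c})$, the bound (3) and its adjoint give

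$$\|\rho^{-a}[S,1_A]\|_1\le C\theta^{-a}\log2n\theta .$$

On each dyadic arc, $\phi$ is a superposition of indicators of subarcs, with total mass at most $C\theta^{-c}$. Summing $\theta^{-\gamma}\log2n\theta$ over $\theta=2^jK/n$ proves (i).

For (ii), apply (3) and (2) to $\rho^{-a}\phi\chi_1S$ and $\rho^{-a}S\phi\chi_1$, and use (i) with $K=1$. ∎

### A.2 A common decomposition of the five criteria

In Sections A.2–A.4, $f=f_\eta$, $h=f_0/f$ and $u=\nabla\log f$ refer to a general $\eta$. Let $\Pi$ be the orthogonal projection of $L^2(m)$ onto $f^{1/2}\mathcal P_n$. Define

$$r=f^{-1/2}Y\quad(i=1,2,5),\qquad r=\Pi f^{-1/2}Y\quad(i=3),\qquad r=P\tau Y\quad(i=4).$$

Then

$$nQ_n=\int|r|^2\,d\nu,\qquad -n\nabla Q_n=\int u|r|^2\,d\nu=:U_n . \tag{4}$$

For TML this holds because $r$ is $f^{1/2}$ times the polynomial with coefficient vector $\Sigma_\eta^{-1}\mathbf Y$. For CSS, lower triangular Toeplitz matrices multiply like their symbols, so $\nabla r=-Pu_+r$; and $u_++\overline{u_+}=u$.

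For a Hilbert–Schmidt operator $A$ on $L^2(m)$, write $A\varepsilon=\sum_t\varepsilon_tAe_t$. Then $\mathrm E\|A\varepsilon\|^2=\|A\|_2^2$, and the singular value decomposition gives

$$\mathrm E|\langle A\varepsilon,A'\varepsilon\rangle|\le\|A\|_1\|A'\|. \tag{5}$$

We have $Y=S^\mu b_0\varepsilon$. Here $S^\mu=S$ for a known mean. For an estimated mean, $S^\mu$ is $S$ minus the operator with kernel $n^{-1}D_n(\lambda)D_n(-\omega)$. Hence $r=G\varepsilon$ for a finite rank operator $G$. Put $k=\tau b_0$ for $i=4$, and $k=f^{-1/2}b_0$ otherwise, so that $|k|^2=h$.

**Lemma A.3** *Let $0<\gamma<1/2$ and $d_0-d\le\gamma$. There is $s_0\in(0,\min(\gamma,1/2-\gamma))$ such that $\Delta=G-kS$ satisfies*

$$\|(n\rho)^s\Delta\|_1\le Cn^\gamma,\qquad |s|\le s_0 .$$

*The constants are uniform for $d_0$ and $d$ in compact subsets of their ranges, and for $\log g_0$ and $\log g_1$ bounded in $\mathcal G$.*

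**Proof.** *Exact Whittle.* Let $|d|<1/2$ and $V=f^{-1/2}S^\mu b_0$, with either $\nu$. For a known mean, $V-kS=f^{-1/2}[S,b_0]$. Lemma A.2(ii), with $a=-d-s$ and $c=d_0$, gives

$$\|\rho^s(V-kS)\|_1\le Cn^{\gamma-s}. \tag{6}$$

Estimating the mean adds a rank one term. By (2), its weighted norm is at most $Cn^{-1}n^{1/2-d-s}n^{1/2+d_0}\le Cn^{\gamma-s}$, so (6) still holds. For $i=5$ we have $G=V$.

*FML, Whittle and CSS.* Choose $\gamma'\in(0,\gamma)$ with $d'=d_0-\gamma'>-1/2$, and put $V'=\rho^{d'}S^\mu b_0$. By (6), $V'=\rho^{d'}b_0S+\Delta'$ with $\|(n\rho)^s\Delta'\|_1\le Cn^{\gamma'}$.

For $i=1,2$ we have $G=\psi V'$ with $\psi=f^{-1/2}\rho^{-d'}$. On the support of $m_n$, $|\psi|\le Cn^{\gamma-\gamma'}$, and the claim follows.

For $i=4$ we have $G=P\psi V'$ with $\psi=\tau\rho^{-d'}\in\mathcal S(\gamma-\gamma')$. Hence $\Delta=P\psi\Delta'+[P,k]P$. Lemma A.2(ii) bounds the second term. For the first,

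$$\|\rho^sP\psi\rho^{-s}\|\le C\sup|\psi\bar\chi_1|+\|\rho^sP\chi_1\psi\rho^{-s}\|_1\le Cn^{\gamma-\gamma'}$$

by (2) and (3).

*TML.* Put $w=f^{1/2}$ and $F=wPw^{-1}$, an idempotent with the same range as $\Pi$. From $\Pi F=F$ and $F\Pi=\Pi$ we obtain the Kerzman–Stein identity

$$\Pi(I+F-F^*)=F. \tag{7}$$

Since $F-F^*$ is skew-adjoint, $\|(I+F-F^*)^{-1}\|\le1$. By (2), the operators $\rho^sF\rho^{-s}$ and $\rho^sF^*\rho^{-s}$ are uniformly bounded for complex $s$ near zero. They are holomorphic in $s$, so by Cauchy's estimate they lie within $C|s|$ of $F$ and $F^*$. Conjugating (7) by $\rho^s$ now shows that $\|\rho^s\Pi\rho^{-s}\|\le C$ for small $|s|$.

Next, $\Delta=\Pi(V-kP)-(I-\Pi)kP$, and the first term is controlled by (6). With $\psi=k/w\in\mathcal S(\gamma-d)$,

$$kP=k\chi_1P-w[P,\psi\bar\chi_1]+wP\psi\bar\chi_1 .$$

The last term is annihilated by $I-\Pi$. The other two, multiplied by $\rho^s$, have trace norm at most $Cn^{\gamma-s}$ by Lemma A.2. ∎

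By Lemmas A.2(ii) and A.3,

$$\|G\|\le Cn^\gamma,\qquad \|\bar\chi_KG\|\le CK^{-s_0}n^\gamma. \tag{8}$$

Let $\mathcal E=\sum_{t=1}^n\varepsilon_te_t$ and $s_n^2=n^{-1}\sum_{t=1}^n\varepsilon_t^2$. For real even $\phi$,

$$\int\phi|\mathcal E|^2dm=ns_n^2\int\phi\,dm+T(\phi),\qquad T(\phi)=\sum_{1\le s\ne t\le n}\phi_{t-s}\varepsilon_s\varepsilon_t .$$

The constant conditional variance in (A1) gives

$$\mathrm ET(\phi)^2=2\sum_{s\ne t}\phi_{t-s}^2\le2n\int\phi^2dm. \tag{9}$$

Below, $v$ is the constant $1$ or a component of $u$. We put $l_v=\log n$ if $v=u_d$, and $l_v=1$ otherwise.

**Lemma A.4** *Under the conditions of Lemma A.3, for $K\ge1$,*

*(a) $\mathrm E\int\chi_K(n\rho)^{-s_0}|r|^2d\nu\le C_Kn^{2\gamma}$;*

*(b) $\mathrm E\big|\int\bar\chi_Kv|r|^2d\nu-\int\bar\chi_Kvh|\mathcal E|^2dm\big|\le CK^{-s_0}n^{2\gamma}l_v$.*

**Proof.** We have $r=k\mathcal E+\Delta\varepsilon$ and $\mathrm E|\mathcal E|^2=n$, so (a) follows from Lemma A.3.

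For (b), note that $|v|\le Cl_v$ and $|k|\le C(n/K)^\gamma$ where $|\lambda|>K/n$. Expand $|r|^2$. By (5), the cross term has $L^1$ norm at most $Cl_vK^{-\gamma}n^{2\gamma}$. The term in $|\Delta\varepsilon|^2$ contributes at most $Cl_vK^{-2s_0}n^{2\gamma}$.

It remains to replace $\nu$ by $m$ in $\int\phi|\mathcal E|^2d\nu$, where $\phi=\bar\chi_Kvh$. By (5), the error is bounded in $L^1$ by the trace norm of

$$S^*\phi S-P\phi P=-S^*[S,\phi]P+(S^*S-P)\phi P .$$

By Lemma A.2(i) this is at most $Cl_v(n/K)^{2\gamma}\log2K$. ∎

Taking $K=1$ yields

$$\int v|r|^2d\nu=ns_n^2\int vh\,dm+T(\bar\chi_1vh)+O_{L^1}(n^{2\gamma}l_v). \tag{10}$$

By (9), $\mathrm ET(\bar\chi_1vh)^2\le Cn^{1+2\gamma}l_v^2$. In particular,

$$\mathrm E|Q_n(\eta)-s_n^2Q(\eta)|\le Cn^{\gamma-1/2}. \tag{11}$$

We also use two consequences of uniform integrability.

- **(U1)** If $\sum_t|a_{nt}|=O(1)$ and $\sum_ta_{nt}^2\to0$, then $\sum_ta_{nt}(\varepsilon_t^2-1)\to0$ in $L^1$. In particular $s_n^2\to1$.
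- **(U2)** The squares of the sums $\sum_ta_t\varepsilon_t$ with $\sum_ta_t^2\le1$ are uniformly integrable.

To prove them, split the martingale differences into bounded martingale differences and a remainder that is uniformly small, in $L^1$ for (U1) and in $L^2$ for (U2). The bounded part is handled by its second moment in (U1), and by Burkholder's fourth moment inequality in (U2).

### A.3 Proof of Theorem 1

If $f_\eta\le Cf_{\eta'}$ with $C\ge1$, then

$$Q_n(\eta')\le CQ_n(\eta),\qquad \ell_n(\eta)\le\ell_n(\eta')+\log C. \tag{12}$$

This is immediate in the frequency domain, and for TML it follows from $\Sigma_\eta\le C\Sigma_{\eta'}$. For CSS, the ratio $\tau_{\eta'}/\tau_\eta$ is analytic in the disc and bounded by $C^{1/2}$, so its triangular Toeplitz matrix has norm at most $C^{1/2}$.

By (11), $Q_n(\eta)\to Q(\eta)$ in probability whenever $d>d_0-1/2$. Also $\ell_n(\eta)\to\int\log f_\eta\,dm=0$, by convergence of Riemann sums for $i=2$ and by Szegő's limit theorem for $i=3$.

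If $|\eta-\eta'|\le t$, then

$$C_t^{-1}f_{(d'-t,\beta')}\le f_\eta\le C_tf_{(d'+t,\beta')},$$

with $C_t\to1$ as $t\to0$. By (12), a finite covering and the continuity of $Q$, we conclude that $\ell_n\to0$ uniformly on $\mathbb E$. Likewise $Q_n\to Q$ in probability uniformly on $\mathbb E\cap\{d\ge d_t\}$, where $d_t=d_0-1/2+t$ and $t>0$.

On $\mathbb E\cap\{d\le d_t\}$, if this set is not empty, $f_\eta\le Cf_{(d_t,\beta_1)}$ with $C$ independent of $t$. Hence $Q_n(\eta)\ge C^{-1}Q_n(d_t,\beta_1)$ there. The limit of the right side exceeds $Q(\eta_1)$ for small $t$, because $Q(d_t,\beta_1)\to\infty$ as $t\to0$. The theorem follows from (A3). ∎

### A.4 Linearisation

**Lemma A.5** *On a small ball about $\eta_1$, uniformly and for every $\epsilon>0$:*

*(a) $\nabla\ell_n=O(n^{\epsilon-1})$;*

*(b) the derivatives of $L_n$ of orders one to three are $O(n^\epsilon)$;*

*(c) $\nabla^2L_n\to\nabla^2\log Q$ in probability.*

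**Proof.** (a) For $i=2$, $\nabla\ell_n=\int u\,dm_n$ is a Riemann sum for $\int u\,dm=0$, with error $O(n^{-1}\log n)$.

For $i=3$, generate the data from $f_0=f_\eta$ with a known mean. Then $\mathrm EU_n=\operatorname{tr}(\Sigma_\eta^{-1}\nabla\Sigma_\eta)=n\nabla\ell_n$. Now $h=1$, so (10) applies with arbitrarily small $\gamma$ and gives $\mathrm EU_n=O(n^\epsilon)$.

(b) It suffices to show that $|\partial^\alpha Q_n|\le Cn^\epsilon Q_n$ and $|\partial^\alpha\ell_n|\le Cn^\epsilon$ for $1\le|\alpha|\le3$. We have $|\partial^\alpha f^{\pm1}|\le C\rho^{-\epsilon}f^{\pm1}$, which settles $i=1,2$.

For $p\in\mathcal P_n$ and $|a|<1/2$, the reproducing formula and (2) give $|p(\lambda)|^2\le Cn^{1-2a}\int\rho^{-2a}|p|^2dm$ when $|\lambda|\le1/n$. Hence, for small $\epsilon$,

$$\int\rho^{-2a-\epsilon}|p|^2dm\le Cn^\epsilon\int\rho^{-2a}|p|^2dm .$$

This settles $i=5$. It also gives $\|\Sigma_\eta^{-1/2}(\partial^\alpha\Sigma_\eta)\Sigma_\eta^{-1/2}\|\le Cn^\epsilon$, which settles $i=3$.

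For $i=4$, each derivative of $r$ is a sum of products of the matrices $P(\partial^\alpha\log f)_+P$ applied to $r$. These matrices have norm $O(\log n)$. For a bounded symbol this follows from the $L^1$ norm of $D_n$, and for $\log\rho$ from its Fourier coefficients $-1/(2|j|)$.

(c) Let $p$ be the dimension of $\eta$, and let $\mathcal N$ be a slightly larger ball. Taylor's theorem and the equivalence of norms on quadratic polynomials give, for $|\alpha|\le2$ and small $t$,

$$|\partial^\alpha\Phi(\eta)|\le C\Big(t^{-p-2}\int_{\mathcal N}|\Phi|+t\sup_{\mathcal N}|\nabla^3\Phi|\Big).$$

Apply this to $\Phi=Q_n-s_n^2Q$ and to $\Phi=\ell_n-\ell_n(\eta_1)$. The integral is $O_p(n^{\gamma-1/2})$ by (11) and (a), and the supremum is $O_p(n^\epsilon)$ by the proof of (b). Take $t=n^{-c}$ with $0<\epsilon<c<(1/2-\gamma)/(p+2)$. ∎

From now on all quantities are evaluated at $\eta_1$ unless stated otherwise. Since $\nabla L_n=-U_n/(nQ_n)+\nabla\ell_n$ and $\nabla^2\log Q(\eta_1)=H/Q(\eta_1)$, Theorem 1 and Lemma A.5 give

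$$\hat\eta-\eta_1=\big(H^{-1}+o_p(1)\big)\big(U_n/n+O_p(n^{\epsilon-1})\big). \tag{13}$$

### A.5 The limit at frequencies of order $1/n$

Let $d^*>0$ and take $\gamma=d^*$. The map $\mathcal U\psi(x)=n^{-1/2}\psi(x/n)1(|x|\le n\pi)$ embeds $L^2(m)$ isometrically in $\mathcal H$, and $L^2(m_n)$ in $L^2(\nu_\infty)$. On the line, $\chi_K$ denotes the indicator of $[-K,K]$. Put

$$\tilde G=\kappa^{-1/2}n^{-d^*}\,\mathcal UG\,\mathcal U^* .$$

Call $\psi\in\mathcal H$ Hermitian if $\psi(-x)=\overline{\psi(x)}$, and let $\mathbb W$ be Gaussian white noise on the real Hilbert space of Hermitian functions. Put $D(x)=\int_0^1e^{\mathrm itx}dt$. For a known mean, the spectral representation of $B$ is

$$\xi(x)=\big\langle\mathbb W,\ \overline{D(x-\cdot)(-\mathrm i\,\cdot)^{-d_0}}\big\rangle .$$

For an estimated mean, $D(x-y)$ is replaced by $D(x-y)-D(x)D(-y)$, here and in the kernel of $V_\infty$ below.

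**Lemma A.6** *There is a bounded operator $G_\infty$ such that $\|\tilde G-G_\infty\|\to0$, $\|\chi_K(\tilde G-G_\infty)\|_2\to0$ for each $K$, and $\chi_KZ=\chi_KG_\infty\mathbb W$. Jointly over the estimators and over finitely many $K$,*

$$n^{-2d^*}\int\chi_K|r|^2d\nu\xrightarrow{D}\kappa W_K .$$

**Proof.** By (8), it suffices for the first two claims to prove Hilbert–Schmidt convergence of $\chi_K\tilde G$. We have $n^{-1}D_n((x-y)/n)\to D(x-y)$. The left side is at most $C/(1+|x-y|)$ when one variable is bounded and the other is in $[-n\pi,n\pi]$.

*Frequency domain estimators.* By Lemma A.1 and dominated convergence, the rescaled kernel of $\chi_KV$ converges in $L^2$ to that of $\chi_KV_\infty$, where $V_\infty$ has kernel

$$|x|^{d_1}D(x-y)(-\mathrm iy)^{-d_0}.$$

This proves the claims for $i=1,2,5$, with $G_\infty=V_\infty$.

*CSS.* Use $G=P\psi V'$ from Lemma A.3. The rescaled $V'$ converges in norm by the preceding step. The rescaled kernel of $\chi_KP\psi$ converges in $L^2$ to $\chi_K(x)D(x-y)(-\mathrm iy)^{d_1}|y|^{-d'}$, by dominated convergence, since $0<d'-d_1<1/2$. The product therefore converges in Hilbert–Schmidt norm, and its limit applied to $\mathbb W$ is $\chi_KZ^{(4)}$.

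*TML.* Put $\tilde F=\mathcal UF\mathcal U^*$ and $\tilde\Pi=\mathcal U\Pi\mathcal U^*$. The operators $\tilde F$ are uniformly bounded by (2). Both $\chi_K\tilde F$ and $\tilde F\chi_K$ converge in Hilbert–Schmidt norm, the limit kernel being $|x|^{-d_1}D(x-y)|y|^{d_1}$. Hence $\tilde F$ and $\tilde F^*$ converge strongly to a bounded idempotent $F_\infty$ and its adjoint.

The operator $F_\infty$ fixes $|x|^{-d_1}\mathcal V$, and maps continuous functions with compact support in $\mathbb R\setminus\{0\}$ into that space. It therefore has the same range as $\Pi_\infty$. By (7),

$$\tilde\Pi=\tilde F(I+\tilde F-\tilde F^*)^{-1}\to\Pi_\infty\quad\text{strongly}.$$

It follows that $\chi_K\tilde\Pi=\chi_K\tilde F\tilde\Pi\to\chi_K\Pi_\infty$ in Hilbert–Schmidt norm. Thus $G_\infty=\Pi_\infty V_\infty$.

In the last two cases the factor on the left is Hilbert–Schmidt. This also proves the mean square convergence used to define $Z^{(3)}$ and $Z^{(4)}$.

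*Convergence in distribution.* For Hermitian $\psi$, the numbers $a_{nt}=\langle\mathcal Ue_t,\psi\rangle$ are real and $\sum_ta_{nt}^2\to\|\psi\|^2$. Also $\max_t|a_{nt}|\to0$, as is seen by approximating $\psi$ by an integrable function. The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) gives $\sum_ta_{nt}\varepsilon_t\to N(0,\|\psi\|^2)$. The Cramér–Wold device and finite rank approximation of $\chi_KG_\infty$ complete the proof. ∎

### A.6 Proof of Theorem 2

By (13), it suffices to find the limit of $U_n$.

*Case 1.* By (9) and (10), the $\beta$-components of $U_n$ are $O_p(n^{2d^*})$. For the first component, fix $K$ and write $u_d=2\log n-2\log(n\rho)$. Lemma A.4(a) gives

$$\int\chi_Ku_d|r|^2d\nu=2\log n\int\chi_K|r|^2d\nu+O_{L^1}(n^{2d^*}).$$

For the remaining frequencies use Lemma A.4(b). The first-order condition gives

$$n\int\bar\chi_Ku_dh\,dm=-n\int\chi_Ku_dh\,dm\sim-2\kappa c_Kn^{2d^*}\log n,$$

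and (9) gives $\mathrm ET(\bar\chi_Ku_dh)^2\le CK^{1-4d^*}n^{4d^*}\log^2n$. Therefore

$$\frac{U_{n,d}}{2\kappa n^{2d^*}\log n}=\frac1{\kappa n^{2d^*}}\int\chi_K|r|^2d\nu-c_K+\epsilon_{n,K}, \tag{14}$$

where $\limsup_n\mathrm E|\epsilon_{n,K}|\le C(K^{-s_0}+K^{1/2-2d^*})$.

Subtract (14) for two values of $K$. Lemma A.6 and Fatou's lemma show that $W_K-c_K$ is Cauchy in $L^1$, so $\mathcal R$ exists. The left side of (14) then converges in distribution to $\mathcal R$ by Billingsley (1999, Theorem 3.2). The argument applies jointly to all the estimators.

The $L^1$ and $L^2$ norms are equivalent on Gaussian polynomials of degree two (Janson, 1997, Chapter 5), so $W_K-c_K$ also converges in $L^2$. Now $W_K-\mathrm EW_K$ is the second chaos variable associated with $G_\infty^*\chi_KG_\infty$. Hence $M=G_\infty^*G_\infty$ is Hilbert–Schmidt and

$$\operatorname{Var}\mathcal R=2\|M\|_2^2. \tag{15}$$

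Finally $M\ne0$, since otherwise $W_K-c_K\to-\infty$.

*Cases 2 and 3.* We use the martingale approach to quadratic forms; compare Giraitis, Taniguchi and Taqqu (2017). In Case 3, take $\gamma<1/4$ and let $v$ be a linear combination of the components of $u$, not identically zero. In Case 2, take $\gamma=1/4$ and $v=u_d$. The other components of $U_n$ are then $O_p((n\log n)^{1/2})$, which is negligible.

Put $\phi=\bar\chi_1vh$ and $v_n^2=n\int\phi^2dm$. Then

$$v_n^2\sim n\int v^2h^2dm\quad\text{in Case 3},\qquad v_n^2\sim\frac{4\kappa^2}{3\pi}n\log^3n\quad\text{in Case 2}.$$

In both cases $n^{2\gamma}\log n=o(v_n)$. By (10), it remains to prove that $T(\phi)/v_n\to N(0,2)$.

The quantities $\sup|\phi|$, $n|\int\phi\,dm|$ and $\|[P,\phi]\|_1$ are all $O(n^{2\gamma}\log n)$, the last by Lemma A.2(i). Hence

$$\mathrm ET(\phi)^2=2\Big\{v_n^2-\|(I-P)\phi P\|_2^2-n\Big(\int\phi\,dm\Big)^2\Big\}\sim2v_n^2 .$$

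Write $T(\phi)=2\sum_t\varepsilon_tz_t$, where $z=A(\varepsilon_1,\dots,\varepsilon_n)^\top$ and $A=P\phi_+P$ is strictly lower triangular. Then $\|A\|_2^2\sim v_n^2/2$. Since $0\le A^\top A\le P|\phi_+|^2P$, the M. Riesz inequality in $L^4$ gives

$$\|A^\top A\|_2^2\le n\int|\phi_+|^4dm\le Cn\int\phi^4dm=o(v_n^4). \tag{16}$$

The off-diagonal part of $\sum_tz_t^2$ has variance at most $2\|A^\top A\|_2^2$, and (U1) applies to its diagonal part. So $\sum_tz_t^2/v_n^2\to1/2$ in probability. Also $\max_t\mathrm Ez_t^2\le\|A\|^2=o(v_n^2)$.

Let $\zeta_t=z_t/(\mathrm Ez_t^2)^{1/2}$ whenever the denominator is non-zero. By (A1), for $N>0$,

$$\mathrm E\big[\varepsilon_t^2\zeta_t^2\,1(|\varepsilon_t\zeta_t|>NN')\big]\le\mathrm E\big[\zeta_t^2\,1(|\zeta_t|>N)\big]+N^2\,\mathrm E\big[\varepsilon_t^2\,1(|\varepsilon_t|>N')\big].$$

By (U2), the variables $\varepsilon_t^2\zeta_t^2$ are therefore uniformly integrable, and the Lindeberg condition follows. The martingale central limit theorem completes the proof. ∎

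### A.7 Proof of Theorem 3

Let $d^*>0$. In the difference between two estimators, the integral involving $\mathcal E$ in Lemma A.4(b) cancels. The argument for (14) therefore applies for every $d^*>0$, with $\limsup_n\mathrm E|\epsilon_{n,K}|\le CK^{-s_0}$. It shows that $\mathcal R^{(i,j)}$ exists and that

$$\frac{U_n^{(i)}-U_n^{(j)}}{2\kappa n^{2d^*}\log n}\xrightarrow{D}\mathcal R^{(i,j)}(1,0,\dots,0)^\top,\qquad n^{1-2d^*}\big(Q_n^{(i)}-Q_n^{(j)}\big)\xrightarrow{D}\kappa\mathcal R^{(i,j)}. \tag{17}$$

The first-order condition is not used here.

For $d^*>1/4$ the theorem follows from Theorem 2. So let $d^*\le1/4$, and put $d^*_+=\max(d^*,0)$, $\gamma=d^*_++\epsilon$ and $\Psi=\nabla L_n^{(i)}-\nabla L_n^{(j)}$.

By (10) and Lemma A.5(a), $\Psi(\eta_n)=O_p(n^{2\gamma-1}\log n)$ along any deterministic sequence $\eta_n\to\eta_1$. The second derivatives of $\Psi$ are $O(n^\epsilon)$. Difference quotients with step $n^{\gamma-1/2}$ therefore give $\nabla\Psi(\eta_1)=O_p(n^{\gamma-1/2+\epsilon})$. Since $\hat\eta^{(i)}-\eta_1=O_p(n^{\epsilon-1/2})$,

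$$\Psi(\hat\eta^{(i)})=\Psi(\eta_1)+O_p\big(n^{d^*_+-1+3\epsilon}\big).$$

With probability tending to one, the two score equations and Lemma A.5(c) give

$$0=\Psi(\hat\eta^{(i)})+\big(H/Q(\eta_1)+o_p(1)\big)\big(\hat\eta^{(i)}-\hat\eta^{(j)}\big).$$

This proves the claim for $d^*\le0$. For $d^*>0$ the remainder above is $o_p(n^{2d^*-1})$ if $\epsilon$ is small. Moreover $U_n^{(j)}/n\to0$ in probability, so

$$\Psi(\eta_1)=-\frac{U_n^{(i)}-U_n^{(j)}}{nQ_n^{(i)}}+o_p(n^{2d^*-1}).$$

The result follows from (17). ∎

### A.8 Proof of Theorem 4

*Weak inequalities.* For every data vector,

$$Q_n^{(3)}\le Q_n^{(4)}\le Q_n^{(5)}.$$

The second inequality holds because $P$ is a contraction. For the first, $\Sigma_\eta\ge(P\tau^{-1}P)(P\tau^{-1}P)^*$, and the inverse of $P\tau^{-1}P$ on $\mathcal P_n$ is $P\tau P$. By (17) and Lemma A.6,

$$\mathcal R^{(4,3)}\ge0,\qquad \mathcal R^{(5,4)}\ge0,\qquad 0\le M^{(3)}\le M^{(4)}\le M^{(5)},$$

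where $M^{(i)}=G_\infty^{(i)*}G_\infty^{(i)}$.

*Reduction to test functions.* Suppose that $\|G_\infty^{(i)}\psi\|\ne\|G_\infty^{(j)}\psi\|$ for a Hermitian unit vector $\psi$. Write $\mathbb W=\zeta\psi+\mathbb W'$, with $\zeta$ standard normal and independent of $\mathbb W'$. Then $W_K^{(i)}-W_K^{(j)}$ is a quadratic polynomial in $\zeta$. Its leading coefficient is deterministic and has a non-zero limit, and its other coefficients depend only on $\mathbb W'$. The $L^1$ limit $\mathcal R^{(i,j)}$ has the same form, so it has no atoms.

Also, if $0\le M\le M'$ are distinct Hilbert–Schmidt operators, then

$$\|M'\|_2^2-\|M\|_2^2=\|M'-M\|_2^2+2\operatorname{tr}M(M'-M)>0 .$$

In view of (15), it suffices for (i) to separate the quadratic forms.

Write $d=d_1$. Let $\varphi\in C^1[0,1]$ be real and non-zero with $\int\varphi=0$, and take $\psi=(-\mathrm iy)^{d_0}\hat\varphi$. For either treatment of the mean, the values $q_i=\|G_\infty^{(i)}\psi\|^2$ are

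$$q_1=\sum_{j\ne0}|2\pi j|^{2d}|\hat\varphi(2\pi j)|^2,\qquad q_3=\|\Pi_\infty(|x|^d\hat\varphi)\|^2,\qquad q_4=\|P_\infty g\|^2,\qquad q_5=\|g\|^2,$$

where $g=(-\mathrm ix)^d\hat\varphi$. We have $q_3>0$, because $\langle|x|^d\hat\varphi,|x|^{-d}\hat\varphi\rangle=\int\varphi^2>0$.

*Part (i).* Let $d\ne0$. A non-zero entire function multiplied by $(\pm\mathrm ix)^{\pm d}$ cannot agree on the real line with an entire function, as its order at zero is not an integer. Every element of the range of $P_\infty$ is entire. Hence $P_\infty g\ne g$, and $q_4<q_5$.

Multiplication by the unimodular function $(-\mathrm ix)^d/|x|^d$ shows that $q_3$ is the squared norm of the projection of $g$ onto the closure $\mathcal K$ of $(\mathrm ix)^{-d}\mathcal V$. By the Paley–Wiener theorem, $g$ is the transform of a function supported in $[0,\infty)$, and the elements of $\mathcal K$ are transforms of functions supported in $(-\infty,1]$. So $g$ and $P_\infty g$ have the same projection onto $\mathcal K$.

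If $q_3=q_4$, it follows that $P_\infty g\in\mathcal K$. The kernel of $F_\infty$ shows that every element of $\mathcal K$ is $(\mathrm ix)^{-d}$ times an entire function. This forces $P_\infty g=0$, contradicting $q_3>0$. Thus $q_3<q_4$.

For FML it suffices to find $\varphi$ with $q_1>q_5$. Put $\langle\alpha,\alpha'\rangle_d=\int|x|^{2d}\hat\alpha\,\overline{\hat\alpha'}\,dx/2\pi$. For real smooth functions with disjoint compact supports, this is a non-zero multiple of $\iint\alpha(s)\alpha'(t)|s-t|^{-1-2d}ds\,dt$.

Let $\alpha_1$ and $\alpha_2$ be derivatives of non-negative smooth bumps supported in $(0,1)$ and $(-1,0)$. Integration by parts shows that $\langle\alpha_1,\alpha_2\rangle_d\ne0$, and we change the sign of $\alpha_2$ if necessary to make it positive. Take

$$\varphi(t)=\epsilon^{d-1/2}\{\alpha_1(t/\epsilon)+\alpha_2((t-1)/\epsilon)\}.$$

As $\epsilon\to0$, $q_1$ is a Riemann sum converging to $\|\alpha_1+\alpha_2\|_d^2$. By the Riemann–Lebesgue lemma, $q_5\to\|\alpha_1\|_d^2+\|\alpha_2\|_d^2$. Hence $q_1>q_5$ for small $\epsilon$.

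The ordering of the estimates now follows from Theorem 3, since the first entry of $\mathbf a$ is positive.

*Part (ii).* If $d_1=0$, then $\Pi_\infty=P_\infty$ and $G_\infty^{(3)}=G_\infty^{(4)}=G_\infty^{(5)}$. The limit variables do not depend on $g_1$, so we may apply the second part of (17) with $f\equiv1$. For odd $n$,

$$n\big(Q_n^{(5)}-Q_n^{(1)}\big)=Y(0)^2/n .$$

The proof of Lemma A.6 gives $n^{-1/2-d_0}Y(0)\to\kappa^{1/2}\xi(0)$, jointly with (17). Hence $\mathcal R^{(5,1)}=\xi(0)^2$, which is $B(1)^2$ for a known mean and zero for an estimated mean. For a known mean, Parseval's identity shows that $M^{(5)}-M^{(1)}$ is the non-zero positive form $\psi\mapsto|(V_\infty\psi)(0)|^2$. The variance inequality follows.

*Part (iii).* Take $\varphi\equiv1$ and $\psi=(-\mathrm iy)^{d_0}\hat\varphi$. With an estimated mean, $G_\infty\psi=0$. With a known mean, $q_5\ge q_4\ge q_3>0$. The reduction above applies. ∎

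### A.9 Proofs of Theorems 5 and 6

**Proof of Theorem 5.** The CSS residuals of $y$ at $(d,\beta)$ are exactly those of $x$ at $(d-\delta,\beta)$. This shift leaves $h$, $u$ and $d^*$ unchanged. Sections A.1–A.6 allow any compact interval when $i=4$, so they apply to $x$. ∎

**Proof of Theorem 6.** Put $X(\lambda)=\sum_{t=1}^nx_te^{\mathrm it\lambda}$ and $f_x=\rho^2f_\eta$. Summation by parts gives $(1-e^{\mathrm i\lambda})Y=X-e^{\mathrm i\lambda}X(0)$ on the support of $m_n$. In (4) we may therefore take

$$r=r_x-X(0)e^{\mathrm i\lambda}f_x^{-1/2}, \tag{18}$$

where $r_x=f_x^{-1/2}X$ belongs to the stationary series $x$ and the parameter $(d-1,\beta)$.

We have $\mathrm EX(0)^2\le Cn^{2d_0-1}$ and $n^{1/2-d_0}X(0)\to g_0(0)^{1/2}B(1)$ in distribution. If $\gamma\ge d_0-d$ and $\gamma>d_0-1/2$, then for small $|s|$,

$$n^{d_0-1/2}\,\|(n\rho)^sf_x^{-1/2}\|_{L^2(m_n)}\le Cn^\gamma .$$

The last term of (18) has rank one, so Lemma A.3 holds under the additional restriction $\gamma>d_0-1/2$. Since $d_0<1$, consistency and (13) follow as before.

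Under the conditions of (i), the choices of $\gamma$ in Section A.6 can be made to satisfy this restriction. Lemma A.6 holds with the stated $Z^{(i)}$, by (18). This proves (i).

For (ii) and (iii), expand the square in (4) to obtain

$$U_n=U_n^x+X(0)^2A_n+C_n,\qquad A_n=\int\frac u{f_x}\,dm_n .$$

Here $U_n^x$ is the score for $x$, which is $O_p(n^{\max(1/2,\,2d^*)}\log^{3/2}n)$ by Section A.6. By (8), for any positive $\gamma\in[d^*,1/2)$ the cross term satisfies

$$C_n=O_p\big(n^{d_0-1/2+\gamma}\,\|uf_x^{-1/2}\|_{L^2(m_n)}\big).$$

If $d_1=1/2$, take $\gamma=d^*=d_0-1/2$. Both $U_n^x$ and $C_n$ are then $O_p(n^{2d_0-1}\log^{3/2}n)$. The first component of $A_n$ is asymptotic to $\log^2n/(\pi g_1(\beta_1,0))$, and the others are $O(\log n)$. Together with (13), this proves (ii).

If $d_1>1/2$, then $A_n\to\int u/f_x\,dm$, the norm in the bound for $C_n$ is bounded, and we may take $\gamma<d_0-1/2$. Thus $C_n$ is negligible, and so is $U_n^x$ if $d_0>3/4$.

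If $d_0=3/4$, then $U_n^x$ is in Case 3. Write $n^{-1/4}X(0)=\sum_ta_{nt}\varepsilon_t$. Its conditional covariance with the martingale $n^{-1/2}\sum_t\varepsilon_tz_t$ of Section A.6 is $n^{-1/2}\sum_ta_{nt}z_t$. This has second moment at most $C\|A\|^2/n$, which tends to zero by (16). The martingale central limit theorem gives joint normality with independent limits, and (iii) follows. ∎
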